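\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\begin{document}

\begin{center}
{\Large\bf Weak Annihilation in Radiative $B$ Decays:\\
the Light-Cone Sum Rule at Order $\alpha_s^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the $O(\alpha_s^2)$ correction to the perturbative photon emission in the light-cone sum rule for the weak annihilation amplitude of $B\to\rho\gamma$ and for the $B\to\gamma\ell\nu$ form factors. This term was previously known to $O(\alpha_s)$. Our result holds at leading power in $1/m_b$, includes all colour structures and is given in closed form. Conformal symmetry reduces the three-loop correlation function to known form factors and jet functions and one new Wilson loop, which we evaluate at two loops. The term proportional to $\beta_0$ is calculated directly. The correction is large, but most of it cancels against the correction to the sum rule for $f_B$. In the local duality limit a net $O(\alpha_s^2)$ effect of $4$--$5\%$ remains.
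\end{abstract}

1. In the decay $B\to\rho\gamma$ the penguin amplitude competes with weak annihilation (WA), in which the $B$ meson radiates the photon and is then annihilated by a four-quark operator. Khodjamirian, Stoll and Wyler \cite{KSW}, and Ali and Braun \cite{AB}, calculated this amplitude from QCD sum rules on the light cone. Their sum rules have two main terms: a quark loop with a point-like photon, and a term containing the photon wave function. Both were taken at zeroth order in $\alpha_s$. The loop supplied more than half of the result of ref.~\cite{KSW}, where it was anticipated that gluon corrections would partly cancel against those to $f_B$.

Higher twists were added in ref.~\cite{BK} and the $O(\alpha_s)$ correction to the wave function term in ref.~\cite{WS}. The most complete sum rule, by Janowski, Pullin and Zwicky \cite{JPZ}, contains the $O(\alpha_s)$ corrections to both terms at finite $m_b$.

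For $m_b\to\infty$ the same amplitude factorizes into a hard coefficient, a jet function and the $B$-meson distribution amplitude \cite{fact}. The perturbative factors have reached two loops \cite{hard,LN} and recently three loops \cite{N3LO}. The sum rule for the remaining hadronic factor, essentially the inverse moment $1/\lambda_B$, is to our knowledge available only at $O(\alpha_s)$ \cite{BIK}. The static sum rule for $f_B$, with which it must be combined, is known at $O(\alpha_s^2)$ \cite{CG}, and the correction there is very large. The missing order could therefore change the WA amplitude substantially.

In this paper we calculate that order for the quark loop term at leading power. We use three ideas from other problems: conformal symmetry of QCD at $\beta_0=0$ \cite{conf}, factorization of correlators at light-like separations \cite{null}, and the approximation of a smooth Wilson line by a light-like zigzag \cite{zig}. Factorization is used in the usual sense of an expansion by regions. The published two-loop results which enter are stated where they are needed.

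\vspace{1cm}

2. As in ref.~\cite{KSW} we factorize the four-quark operator. Corrections to this approximation (see e.g.\ \cite{nonf}) are not treated here. Then
\be
\langle\rho^-|H_W|B^-\rangle_\gamma=\frac{G}{\sqrt2}V_{ub}V^*_{ud}\,a_1f_\rho m_\rho\,
\epsilon_\rho^\mu\,\langle0|\bar u\gamma_\mu(1-\gamma_5)b|B^-\rangle_\gamma ,
\ee
\be
\langle0|\bar u\gamma_\mu(1-\gamma_5)b|B^-\rangle_\gamma=
-A_{PC}\,\varepsilon_{\mu\nu\alpha\beta}p^\nu\epsilon_\gamma^\alpha q^\beta
+iA_{PV}\left[q_\mu(\epsilon_\gamma\cdot p)-\epsilon_{\gamma\mu}(p\cdot q)\right].
\ee
The photon momentum is $q=En$, with $E=(m_B^2-p^2)/2m_B$, $n^2=0$ and $n\cdot v=1$, where $v$ is the $B$ velocity. For WA one sets $p^2=m_\rho^2$. Other values describe $B\to\gamma\ell\nu$.

The sum rule follows from the correlator of the weak current with $\bar bi\gamma_5u$ in the photon field. We write the dispersion variable as $s=m_b^2+2m_b\omega$ and the Borel parameter as $M^2=2m_b/\tau$. For $m_b\sim E\gg\omega,1/\tau$ the loop term is
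\be
A^{pert}_{PC}=A^{pert}_{PV}=\frac{e_uN_c\,C_\perp(E,\mu)K(\mu)}{2\pi^2f_Bm_BE}
\int_0^{\omega_0}\!d\omega\,\omega\,\varrho(\omega)\,e^{(\bar\Lambda-\omega)\tau}.
\label{SR}
\ee
Here $\bar\Lambda=m_B-m_b$ and $\omega_0$ is the continuum threshold. The coefficient $C_\perp$ matches the transverse weak current onto a static quark and a collinear quark. The coefficient $K$ relates $f_B$ to the static decay constant, $f_B\sqrt{m_B}=KF$. Both are known at two loops \cite{hard}. Setting $C_\perp=K=\varrho=1$ gives the heavy quark limit of the loop term of ref.~\cite{KSW}.

The unknown quantity is $\varrho$, or equivalently
\be
R=\tau^2\int_0^\infty\!d\omega\,\omega\,\varrho(\omega)\,e^{-\omega\tau}.
\ee
By the factorization theorem \cite{fact},
\be
R=\int_0^\infty\frac{dk}{k}\,J(2Ek)\,\Phi(k,\tau)\Big/\int_0^\infty\frac{dk}{k}\,\Phi_0(k,\tau).
\label{conv}
\ee
In this formula $J$ is the radiative jet function. The function $\Phi$ is the Fourier transform in $t$ of the correlator of $\bar u(tn)\rlap{/}{n}\gamma_5[tn,0]h_v(0)$ with $\bar h_v\gamma_5u$ at the point $-Tv$, where $T=-i\tau$. Its lowest order value is $\Phi_0$.

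We use the $\overline{\rm MS}$ scheme in $4-2\ep$ dimensions, the pole mass $m_b$ and $n_f$ massless flavours. With
\be
a=\frac{\alpha_s(\mu)}{4\pi},\qquad \lambda=\ln\frac{2E}{\mu},\qquad
L=\ln\frac{\mu\tau e^{\gamma_E}}{2},\qquad \beta_0=\frac{11}3C_A-\frac43T_Fn_f ,
\ee
we expand
\be
\ln R=C_Fa\,r_1+C_Fa^2r_2+\ldots,\qquad r_2=C_Fr_F+C_Ar_A+\beta_0r_\beta .
\label{exp}
\ee
Photon emission from a closed light quark loop vanishes at this order by charge conjugation. The coefficients $r_F$ and $r_A$ can be found at the value of $n_f$ for which $\beta_0=0$, where the theory is conformal to the required accuracy. The coefficient $r_\beta$ is fixed by the $n_f$ dependence, that is, by a quark loop inserted in the one-gluon diagrams. It suffices to take $L=0$, because the renormalization group restores the dependence on $L$.

\vspace{1cm}

3. We first set $\beta_0=0$. Consider the three-point function $G$ of the static currents $\bar h_vi\gamma_5u$ at $y_1$ and $\bar u\gamma_\perp h_v$ at $y_2=y_1+Tv$ with the electromagnetic current at $x$. The heavy quark is a Wilson line from $y_1$ to $y_2$. At large $E$ the Fourier transform of $G$, divided by its lowest order value, equals $C_h(\lambda)R$. Here $C_h$ is the analogue of $C_\perp$ for a static quark.

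A transverse photon selects the component of the current orthogonal to the plane through $x$ and the line. Rotation invariance and parity allow only one spin structure for this component. In lowest order
\be
\vec G_0\propto\frac{T\,\vec\sigma\times\vec x}{(x_1^2)^2(x_2^2)^2},\qquad x_i=x-y_i .
\ee
The line is preserved by the subgroup $SL(2,R)\times SO(3)$ of the conformal group. Under this subgroup the three points have a single invariant,
\be
w^2=\frac{(x_1\cdot x_2)^2}{x_1^2\,x_2^2}.
\ee
Hence $G/G_0$ is a function of $w$, multiplied by a power of $\mu\tau$ from the anomalous dimension of the static currents. We take the branch on which $w=1$ on the part of the line not occupied by the heavy quark. An energetic photon probes $x_2^2\to0$, that is $w\to\infty$. Since only $w$ matters, we may calculate this limit in a configuration where $x_1^2$ and $x_2^2$ are both small.

To reach such a configuration on the same branch, we map the Euclidean segment conformally onto a large circle with a gap of length $\tau$. As the radius grows, $G$ tends to the product of two factors. One is the circular Wilson loop $W_\circ$, which is not equal to one \cite{DG}. The other is the correlator for an infinite straight line with a gap. In Minkowski space the latter describes a heavy quark which turns into a light quark at $y_1$, scatters at $x$ and becomes heavy again at $y_2$.

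For $x_{1,2}^2\to0$ the light quark moves in opposite directions before and after the scattering, with large energies $\Omega_1/2$ and $\Omega_2/2$. Each free propagator is proportional to $\int d\Omega_i\,\Omega_i\,e^{-\nu_i\Omega_i}$, where $\nu_i=-x_i^2/2\tau$. The corrections come from three kinds of regions, as for the correlators of light currents in ref.~\cite{null}:

(i) Hard gluons at the vertices give $C_h$ at $y_1$ and at $y_2$, and the space-like Sudakov form factor $C_V$ at $x$.

(ii) Collinear gluons turn each propagator into the inclusive quark jet function. A jet of mass $m$ acquires the factor $\exp(-m^2\tau/2\Omega_i)$ along its path, so the Laplace transform $\tilde j$ of the jet function appears.

(iii) Soft gluons see the straight line with its gap bridged by two light-like edges. We denote this Wilson loop, multiplied by $W_\circ$, by $W$.

With $\ell_i=\ln(\Omega_i/\mu)$ we thus have
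\begin{align}
\frac{G}{G_0}&=\int\prod_{i=1,2}d\Omega_i\,\nu_i^2\,\Omega_i\,e^{-\nu_i\Omega_i}\;U,\nonumber\\
U&=W\,C_V(\ell_1+\ell_2)\prod_{i=1,2}C_h(\ell_i)\,\tilde j(\ell_i-L).
\label{U}
\end{align}
In this limit $1/\nu_1\nu_2=16w^2/\tau^2$. The left-hand side depends on the $\nu_i$ only through their product, so $U$ depends only on $\Omega_1\Omega_2$. Its logarithms are generated by the powers $(\Omega_1\Omega_2)^\eta$, and such a power gives
\be
G/G_0=\Gamma^2(2+\eta)\,(16w^2/\tau^2)^\eta .
\label{power}
\ee

We now return to the segment, put $y_2=0$ and integrate (\ref{power}) with $e^{iq\cdot x}G_0$. Near the ray $x=tn$, $t>0$, we have $x_1^2=T(T+2t)$ and $x_2^2=2t\delta-\vec x_\perp^{\,2}$ with $\delta=n\cdot x$. Therefore
\be
\frac{16w^2}{\tau^2}=\frac{16t^2}{T(T+2t)(-x_2^2+i0)} .
\ee
The integral of $e^{iE\delta}(-x_2^2+i0)^{-2-\eta}$ over $\vec x_\perp$ and $\delta$, relative to $\eta=0$, is $(E/2it)^\eta/\Gamma(2+\eta)$. The remaining weight $dt/(T+2t)^2$ is uniform in $z=2t/(T+2t)$. The net result is the replacement
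\be
(\Omega_1\Omega_2)^\eta\;\to\;\Gamma(2+\eta)\int_0^1\!dz\left(\frac{4Ez}{\tau}\right)^{\eta}
=\int_0^\infty\!dy\,e^{-y}\left(2E\cdot\frac{2y}{\tau}\right)^{\eta}.
\ee
We may thus set $\Omega_2=2E$ and $\Omega_1=2y/\tau$ in $U$. Dividing by $C_h(\lambda)$ we obtain
\be
R\big|_{\beta_0=0}=W\,\tilde j(\lambda-L)\int_0^\infty\!dy\,e^{-y}\,
C_V(\lambda+\ell)\,C_h(\ell)\,\tilde j(\ell-L),\qquad \ell=\ln(ye^{\gamma_E})-L .
\label{master}
\ee

Three of the functions in (\ref{master}) are known at two loops: $C_V$ and $\tilde j$ from ref.~\cite{BNP}, and $C_h$ from refs.~\cite{JLS,RV}. We write the logarithm of each as $C_Fa\,c_1(\ell)+C_Fa^2[C_Fc_F(\ell)+C_Ac_A(\ell)]$. At $\beta_0=0$ the published expressions give
\begin{align}
C_V:\quad c_1&=-\ell^2+3\ell-8+\tfrac{\pi^2}{6},\nonumber\\
c_F(0)&=-\tfrac18+\tfrac{29\pi^2}{6}-30\zeta_3-\tfrac{11\pi^4}{45},\quad
c_A(0)=-\tfrac{1037}{108}-\tfrac{7\pi^2}{9}+36\zeta_3+\tfrac{11\pi^4}{45};\nonumber\\
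\tilde j:\quad c_1&=2\ell^2-3\ell+7-\tfrac{2\pi^2}{3},\nonumber\\
c_F(0)&=\tfrac98-\tfrac{41\pi^2}{12}-6\zeta_3+\tfrac{41\pi^4}{90},\quad
c_A(0)=\tfrac{1417}{108}-\tfrac{\pi^2}{3}-18\zeta_3-\tfrac{37\pi^4}{180};\nonumber\\
C_h:\quad c_1&=-2\ell^2+2\ell-2-\tfrac{5\pi^2}{12},\nonumber\\
c_F(0)&=-10+10\pi^2-15\zeta_3-\tfrac{2\pi^4}{3},\quad
c_A(0)=-\tfrac{46}{27}-\tfrac{43\pi^2}{18}+14\zeta_3+\tfrac{53\pi^4}{120}.
\label{input}
\end{align}
The two-loop terms are quadratic in $\ell$. Their $\ell^2$ coefficients are $C_Af_0$ times the one-loop ones, and the two-loop linear terms of $\ln C_V$ and $\ln\tilde j$ add up to $-C_FC_Aa^2f_1\ell$, where
\be
f_0=\frac43-\frac{\pi^2}{3},\qquad f_1=\frac{32}{9}-14\zeta_3 .
\label{f01}
\ee
Refs.~\cite{JLS,RV} give the product $C_h(\ell+i\pi/2)\,C_h(\ell-i\pi/2)$. The last line of (\ref{input}) follows from the two-loop constant of its logarithm by subtracting $\pi^2C_FC_Af_0$ and dividing by two.

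\vspace{1cm}

4. It remains to calculate $W$. At one loop and $L=0$, the line with the bridged gap gives $-4C_Fa\,\Gamma(1-\ep)e^{-\ep\gamma_E}$ times
\be
-\frac{1}{2\ep(1-2\ep)}+\frac1{2\ep^2}+\frac{\Gamma(1+\ep)\Gamma(1-2\ep)}{2\ep^2\,\Gamma(1-\ep)}+\zeta_2 .
\ee
The four terms are the exchanges between the two half-lines, between the two edges, between an edge and the adjacent half-line, and between an edge and the other half-line. The finite part is $C_Fa(4-5\pi^2/3)$, to which $W_\circ$ adds $4\pi^2C_Fa$.

At two loops $\ln W$ is proportional to $C_FC_A$ by non-abelian exponentiation. We obtain it from the known light-like polygons. The contour of $W$ is a circular arc closed by two light-like edges, and we may take all non-null separations to be space-like.

For a light-like $N$-gon in a two-dimensional plane, or in a conformal image of one, the result in ${\cal N}=4$ super-Yang--Mills theory is \cite{poly,HK}
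\begin{align}
\ln W_N&=a\,w_N(\ep)+a^2\left\{f(\ep)\,w_N(2\ep)-C_FC_A\left[4X+(N-3)\frac{\pi^4}{9}\right]\right\},
\label{N4}\\
f(\ep)&=-2C_A(\zeta_2+7\zeta_3\ep+5\zeta_4\ep^2),\qquad
X=\int\prod_{i=1}^4\frac{dz_i\,dz_{i+4}}{(z_i-z_{i+4})^2}.\nonumber
\end{align}
Here $w_N(\ep)=-2C_F\sum_ie^{\ep L_i}/\ep^2+{\rm finite}$ is the unrenormalized one-loop term. For each cusp, $L_i=\ln(\mu^2\Delta_i^2e^{2\gamma_E}/4)$, with $\Delta_i$ the distance between the neighbouring vertices. The eight points in $X$ are cyclically ordered and lie alternately on edges along the two light-like directions $z^+$ and $z^-$. The variable $z_i$ is the coordinate which varies along the edge. Integrating edge by edge gives the sum of products of four logarithms of Heslop and Khoze \cite{HK}.

At this order matter fields enter only through the gluon self-energy. To pass to QCD we remove four gluinos and $6+2\ep$ scalars and add $n_f$ quarks. This multiplies the gluon propagator by
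\be
1+a\left(\frac{\mu^2e^{\gamma_E}}{-k^2}\right)^{\ep}
\frac{\Gamma(1+\ep)\Gamma^2(1-\ep)}{(3-2\ep)\,\Gamma(2-2\ep)}
\left[4C_A+\frac{3(1-\ep)}{\ep}\beta_0\right].
\label{bubble}
\ee
For $\beta_0=0$ the effect in coordinate space is to add $4C_A\Gamma^2(1-\ep)/[(3-2\ep)\Gamma(2-2\ep)]$ to $f(\ep)$. The sum is $C_A(f_0+f_1\ep+f_2\ep^2)$, with $f_0$ and $f_1$ as in (\ref{f01}) and $f_2=208/27-2\pi^2/9-\pi^4/9$.

For any renormalized loop with logarithm $a\,w^{(1)}+a^2w^{(2)}$ we define ${\cal E}$ by $w^{(2)}=C_Af_0\,w^{(1)}+C_FC_A\,{\cal E}$. For a polygon, eq.~(\ref{N4}) then gives
\be
{\cal E}=-\sum_i(f_1L_i+e_0)+\frac{\pi^4}{3}-4X,\qquad
e_0=\frac{f_2}{2}+\frac{\pi^4}{9}=\frac{104}{27}-\frac{\pi^2}{9}+\frac{\pi^4}{18}.
\label{E}
\ee

Now replace the arc by a light-like zigzag with very short steps. This is an ultraviolet regularization of the arc. The polygon equals the $\overline{\rm MS}$ loop times matching factors, one for each step and one for each end of the arc, which depend only on $\mu$ and the step length. They cancel if $W$ is compared with a loop $W'$ in which an arc with the same chord $\tau$ is closed by three light-like edges.

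The loop $W'$ is known when its diagonals $D_1$ and $D_2$ are much longer than $\tau$. At distances of order $D_i$ it is the light-like quadrangle $W_4$. At distances of order $\tau$ it is a straight segment joining two parallel light-like half-lines. The latter is the heavy quark jet function $S$ of ref.~\cite{JSS}, so $W'=W_4\,S$. From eqs.~(3.9) and (5.2) of ref.~\cite{JLS}, at $L=\beta_0=0$,
\be
\ln S=C_Fa\left(4+\frac{\pi^2}{6}\right)
+C_FC_Aa^2\left(-\frac{88}{27}+\frac{7\pi^2}{9}-10\zeta_3-\frac{17\pi^4}{180}\right),
\ee
and therefore ${\cal E}_S=-232/27+17\pi^2/9-10\zeta_3-7\pi^4/180$.

We apply (\ref{E}) to the three loops at $L=0$. The loop $W'$ has one more cusp than $W$. Its sum $\sum L_i$ is larger by $2\ln(D_1^2D_2^2/\tau^4)$, half of which comes from the ends of the arc. This equals the sum for $W_4$, which has $X=0$. The logarithms cancel, leaving
\be
{\cal E}_W={\cal E}_S-3e_0+\frac{\pi^4}{3}+4(X'-X),
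\label{EW}
\ee
where $X$ and $X'$ belong to $W$ and $W'$.

The difference $X'-X$ is finite and conformally invariant. We map the arc onto the half-line $z^+=z^-<0$. In $W$ it is followed by a $z^+$ edge covering $(0,\infty)$ and then a $z^-$ edge covering $(0,\infty)$. In $W'$ it is followed by a $z^+$ edge $(0,1)$, a $z^-$ edge $(0,\infty)$ and a $z^+$ edge $(1,\infty)$. We write $z_i=-s_i$ for points on the arc, with $s_1>s_2>\ldots$ Configurations with at most one point on the long edges contribute equally to $X$ and $X'$.

With two points $z_7,z_8$ on the long edges, the integral over the overall scale is logarithmic and is cut off by the zigzag. The ends of the zigzags in the two loops are either identical or mirror images, so the cutoffs on $\sqrt{z_7z_8}$ are the same. In $W'$ the two orderings $(z^+,z^-)$ and $(z^-,z^+)$ are restricted by $z_7<1$ and by $z_8>1$, respectively. Together they cover a range of $\ln\sqrt{z_7z_8}$ which exceeds that of $W$ by $\ln(z_8/z_7)$. Integration over $z_7$ and $z_8$ turns this factor into $\ln(s_4/s_3)/s_3s_4$. Integration over $s_1$ and $s_6$ gives $s_5/[s_2(s_2-s_5)^2]$. With $y=s_5/s_2$ the contribution to $X'-X$ is
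\be
\frac16\int_0^1dy\,\frac{y\ln^3y}{(1-y)^2}=\zeta_4-\zeta_3 .
\ee
Three points on the long edges are possible only in $W'$. Integrating over everything except $s_2$ and $s_4$ gives
\be
\int_{s_2>s_4>0}\frac{ds_2\,ds_4\,\ln\frac{s_2}{s_4}\,\ln\frac{s_2}{s_2-s_4}}{s_2(1+s_2)(1+s_4)}
=-\int_0^1dy\,\frac{\ln^2y\,\ln(1-y)}{1-y}=\frac{\zeta_4}{2}.
\ee
Thus $X'-X=\pi^4/60-\zeta_3$, and eq.~(\ref{EW}) yields, at $L=\beta_0=0$,
\be
\ln W=C_Fa\left(4+\frac{7\pi^2}{3}\right)
+C_FC_Aa^2\left(-\frac{400}{27}+4\pi^2-14\zeta_3-\frac{7\pi^4}{12}\right).
\label{W}
\ee

\vspace{1cm}

5. For $r_\beta$ we evaluate the one-gluon corrections to (\ref{conv}) directly. We multiply the Feynman gauge propagator by $\Gamma(1+u-\ep)\,(\mu^2e^{\gamma_E}/(-k^2))^{u-\ep}$ and call the unrenormalized correction $C_Fa\,{\cal A}(\ep,u)$. Since $R$ is renormalized multiplicatively, eq.~(\ref{bubble}) and the coupling counterterm give
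\be
r_\beta=\mbox{finite part of }\ \frac1\ep\left[\varphi(\ep)\,{\cal A}(\ep,2\ep)-{\cal A}(\ep,\ep)\right],
\label{rb}
\ee
\[
\varphi=\frac{3(1-\ep)\Gamma^2(1-\ep)}{(3-2\ep)\Gamma(2-2\ep)}
=1+\frac53\ep+\left(\frac{28}{9}-\zeta_2\right)\ep^2+\left(\frac{164}{27}-\frac53\zeta_2-2\zeta_3\right)\ep^3+\ldots
\]
We need ${\cal A}$ through terms of total degree one in $\ep$ and $u$. Below $\sigma=\ep+u$, $\bar x=1-x$ and $L=0$.

The jet function receives contributions from the quark self-energy, the weak vertex and the photon vertex. In units of $(\mu^2e^{\gamma_E}/2Ek)^u\,\Gamma(1+u)\Gamma(1-u)\Gamma(1-\ep)/\Gamma(2-\sigma)$ they are, in this order,
\be
-\frac{2(1-\ep)^2}{u(2-\sigma)},\qquad \frac{2(1-\ep)}{u^2},\qquad
\frac{2(1-\ep)^2}{u(2-\sigma)}-\frac2u-\frac{2(1-\ep)}{2-\sigma}.
\ee
The box diagram has no hard-collinear part. Averaging with $\Phi_0/k\propto k^{-\ep}e^{-k\tau/2}$ gives
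\be
{\cal A}_J=e^{-u\lambda}\,\Gamma(1+u)\Gamma(1-u)\left[\frac{2}{u^2}-\frac{2(1-\ep)}{(1-\sigma)(2-\sigma)}\right].
\label{AJ}
\ee

The corrections to $\Phi$ are simplest in coordinate space. There $\int dk/k$ becomes an integral over $\xi=2t/T$ from $0$ to $\infty$, with the lowest order weight $(1-\ep)(1+\xi)^{\ep-2}$. We write
\be
{\cal A}={\cal A}_J+\Gamma(1-u)e^{-u\gamma_E}\,(A_{vv}+A_{qq}+A_{qn}+A_{vn}+A_{qv}).
\ee
The subscripts show where the gluon ends: on the static line ($v$), on the light-like line ($n$) or on the light quark ($q$).

The quark self-energy multiplies the weight by $-2(1-\ep)(1+\xi)^u/[u(2-\sigma)]$. For $A_{qn}$ one Feynman parameter suffices, and the $\xi$ integrand is
\[
\frac{2\,\Gamma(2-\sigma)}{u\,\Gamma(1-\ep)\Gamma(1-u)}\int_0^1d\alpha\,\alpha^{1-\ep}\bar\alpha^{-1-u}
\left[(1+\alpha\xi)^{\sigma-2}-(1+\xi)^{\sigma-2}\right].
\]
Together with the self-energy of the static line, these give
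\be
A_{vv}=\frac{2}{u(1-2u)},\qquad
A_{qq}=-\frac{2(1-\ep)^2}{u(1-\sigma)(2-\sigma)},\qquad
A_{qn}=\frac{2}{u(1-\sigma)}.
\ee
In $A_{vn}$ we write the integral along the static line as $\int_0^\infty-\int_1^\infty$. The second part is convergent and can be expanded:
\begin{align}
A_{vn}&=-2\int_0^1ds\int_0^\infty d\xi\,[s(s+\xi)]^{u-1}(1+\xi)^{\ep-1}\nonumber\\
&=-2\,\frac{\Gamma(u)\Gamma(2u)\Gamma(1-2u)\Gamma(1-\ep-2u)}{\Gamma(1-u)\Gamma(1-\ep)}
+2\zeta_2+(4\ep+10u)\zeta_3+\ldots
\end{align}

In $A_{qv}$ let the gluon be attached at a fraction $s$ of the static line, counted from the weak vertex. We assign Feynman parameters $\alpha_1$ to the quark propagator ending on the light ray, $\alpha_2$ to the other quark propagator and $\alpha_3$ to the gluon. With $z=\alpha_2+\alpha_3s$ and $D=z\bar z-\alpha_3s\bar s$ the denominator is $D+\xi\alpha_1z$. The $\xi$ integration gives
\be
A_{qv}=\frac{2}{\Gamma(1-\ep)\Gamma(1-u)}\int ds\,[d\alpha]\,\alpha_1^{-\ep}\alpha_2^{1-\ep}\alpha_3^{-u}
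\left[\frac{\Gamma(2-\sigma)\,\bar z}{D^{2-\sigma}}+\frac{(1-\ep)\Gamma(1-\sigma)}{z\,D^{1-\sigma}}\right].
\ee
We substitute $\alpha_3s=zx$ and $\alpha_3\bar s=\bar zy$. Then $\alpha_3=Q+xy$ with $Q=zx\bar y+\bar zy\bar x$, and
\begin{align}
A_{qv}&=2\,\frac{\Gamma(2-\sigma)\,T_1+(2-2\ep-u)\Gamma(1-\sigma)\,T_2}{\Gamma(1-\ep)\Gamma(1-u)},\nonumber\\
\{T_1,T_2\}&=\int_0^1dx\,dy\,dz\,\frac{\bar x}{Q}\left\{\frac{xy}{Q},\,1\right\}
(z\bar z)^u(\bar x\bar y)^{-\ep}\,\alpha_3^{-\ep-2u}\,Q^{\sigma}.
\end{align}

The integral $T_2$ converges. Let $\langle\ldots\rangle$ denote integration with the weight $\bar x/Q$, and let $h(x)=[\pi^2+\ln^2(x/\bar x)]/2$. Integrating the weight over two variables gives $\bar xh(x)$ for $x$, $\bar yh(y)+\ln(y/\bar y)$ for $y$, and $h(z)/2$ for functions of $z\bar z$. For the variable $c=xy/\alpha_3$ it gives $-[(1-\bar c^2)\ln c+\bar c^2\ln\bar c]/c\bar c$. Since $\alpha_3=xy/c$ and $Q=xy\bar c/c$, all the required integrals are one-dimensional:
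\begin{gather}
\langle1\rangle=2\zeta_2,\qquad \langle\ln z\bar z\rangle=\langle\ln Q\rangle=-4\zeta_2-\zeta_3,\nonumber\\
\langle\ln\bar x\bar y\rangle=-2\zeta_2-\zeta_3,\qquad \langle\ln\alpha_3\rangle=-5\zeta_2+2\zeta_3 .
\end{gather}
In $T_1$ the change of variable $z'=zx\bar y/Q$ turns the integrand into
\[
\bar y^{\,2u-1}\,\bar x^{\,2u}\,(z'\bar z')^u\,(z'\bar x+\bar z'\bar y)^{-\ep-3u}\,c^{-u}.
\]
The deviation of the last factor from one contributes $u\zeta_2$. The rest is homogeneous in $\bar x$ and $\bar y$, and is integrated separately over $\bar y<\bar x$ and $\bar y>\bar x$. We find
\begin{align}
\frac{\Gamma(2-\sigma)\,T_1}{\Gamma(1-\ep)\Gamma(1-u)}&=\frac{1+2u}{2u(1+u-\ep)}+\sigma-(\ep+4u)\zeta_2+\ldots,\nonumber\\
T_2&=2\zeta_2+\ep(3\zeta_2-2\zeta_3)+u(2\zeta_2-6\zeta_3)+\ldots
\end{align}

At $\lambda=0$ the sum of all diagrams is
\begin{align}
{\cal A}={}&\frac1{u^2}+\frac4u+\frac92+\frac{7\ep}{2u}+\left(\frac{11}{2}-\frac{2\ep}{u}\right)\zeta_2
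+\frac{13\ep^2}{4u}+5\ep+\frac{31u}{4}\nonumber\\
&+2(\ep-u)\zeta_2-\left(\frac{2\ep^2}{u}+8\ep+\frac{49u}{3}\right)\zeta_3+\ldots
\label{A}
\end{align}
All the dependence on $\lambda$ is contained in (\ref{AJ}).

\vspace{1cm}

6. We can now assemble the result. At $L=0$ the variable $\ell$ in (\ref{master}) has the cumulants $0$, $\zeta_2$, $-2\zeta_3$, $6\zeta_4$. The $\ell$-dependent part of the one-loop exponent is $C_Fa[-\ell^2+2(1-\lambda)\ell]$. The integration over $y$ therefore adds
\be
-\zeta_2C_Fa\,(1+C_Af_0a)+\tfrac12C_F^2a^2\left[11\zeta_4+8\zeta_3(1-\lambda)+4\zeta_2(1-\lambda)^2\right]
\ee
to the value of $\ln R$ obtained by putting $\ell=0$. Using (\ref{input}) and (\ref{W}) for $r_F$ and $r_A$, and (\ref{rb}), (\ref{AJ}) and (\ref{A}) for $r_\beta$, we arrive at our main result. At $L=0$,
\begin{align}
r_1&=\lambda^2+8+\frac{7\pi^2}{12},\nonumber\\
r_F&=\frac{\pi^2}{3}\lambda^2-\left(\frac{2\pi^2}{3}+4\zeta_3\right)\lambda
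-\frac{63}{8}+\frac{25\pi^2}{3}-53\zeta_3+\frac{11\pi^4}{180},\nonumber\\
r_A&=\left(\frac43-\frac{\pi^2}{3}\right)\lambda^2+\left(14\zeta_3-\frac{32}{9}\right)\lambda
+\frac{13}{108}-\frac{\pi^2}{18}-\frac{91\pi^4}{360},\nonumber\\
r_\beta&=-\frac{\lambda^3}{3}+\frac53\lambda^2-\left(\frac{19}{9}+\frac{\pi^2}{6}\right)\lambda
+\frac{5245}{216}+\frac{37\pi^2}{72}-\frac{95}{6}\zeta_3 .
\label{result}
\end{align}

The product $C_\perp KR$ does not depend on $\mu$. The known anomalous dimensions of $C_\perp$ and $K$ \cite{hard} then give, for arbitrary $L$,
\begin{align}
r_1(\lambda,L)&=r_1(\lambda,0)-2\lambda L-L^2+8L,\nonumber\\
r_2(\lambda,L)&=r_2(\lambda+L,0)+2\beta_0L\left[r_1(\lambda,0)+4L-\tfrac13L^2\right]
-2\kappa L(2\lambda+L)+\gamma_1L,
\label{RG}
\end{align}
where $\kappa=C_Af_0+\frac53\beta_0$ and
\[
\gamma_1=C_F\left(\tfrac{2\pi^2}{3}+24\zeta_3-1\right)
+C_A\left(\tfrac{20}{9}-\tfrac{4\pi^2}{3}-22\zeta_3\right)
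+\beta_0\left(\tfrac{85}{9}+\tfrac{\pi^2}{2}\right).
\]
The spectral density in the sum rule (\ref{SR}) follows by inverting the Laplace transform:
\be
\varrho(\omega)=\frac{e^{\gamma_E\partial_L}}{\Gamma(2-\partial_L)}\,R(\lambda,L)\Big|_{L=\ln(\mu/2\omega)} .
\label{rho}
\ee
At $O(\alpha_s^2)$ the operator acts on a polynomial of fourth degree, so its expansion terminates.

We have made three checks. The first is contained in the formulae above. The other two involve additional integrals, whose values we quote without derivation because (\ref{result}) does not depend on them.

(a) The finite part of ${\cal A}(\ep,\ep)$ is $\lambda^2+8+7\zeta_2/2$. It agrees with the one-loop term of (\ref{master}), which was obtained by a different method. This tests the conformal argument, including the factor $W_\circ$.

(b) The $\lambda$ dependence of $r_2$ must follow from (\ref{conv}) with the two-loop jet function \cite{LN}. For $r_A$ and $r_\beta$ it does so directly. For $r_F$ one also needs the one-loop shift of the mean of $\ln k$ with weight $\Phi/k$. The diagrams of section 5 give $-C_Fa(5\zeta_2+2\zeta_3)$ at $L=0$, which is the value required by (\ref{result}).

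(c) The loop $W$ can also be obtained without using $S$. One takes as reference the two-loop shape function \cite{BN}, which is a straight line with one light-like step, and uses the two-loop circle of ref.~\cite{BGT}. The integral $X$ for the bridged gap exceeds that for the step by $3-2\zeta_2-\zeta_3+\frac32\zeta_4$. This reproduces all four terms of the two-loop coefficient in (\ref{W}).

To see the size of the correction we take the local duality limit $\tau\to0$. The integral in (\ref{SR}) is then $\frac12\omega_0^2I_\gamma$, and the perturbative two-point sum rule reads $F^2=N_c\omega_0^3I_B/3\pi^2$. Both $I_\gamma$ and $I_B$ equal one in lowest order. The factor $I_\gamma$ is given by (\ref{rho}) at $\omega=\omega_0$, with $1/\Gamma(2-\partial_L)$ replaced by $2/\Gamma(3-\partial_L)$. We take $I_B$ from the spectral density of Chetyrkin and Grozin \cite{CG}.

For $B\to\rho\gamma$ we have $E=2.58$ GeV. We choose $\omega_0=0.95$ GeV and $\mu=2\omega_0$, so that $\lambda=1.0$, and set $n_f=3$. Then
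\be
\ln I_\gamma=29.2\,a+782\,a^2,\qquad \ln I_B=42.9\,a+1054\,a^2 .
\ee
With $\alpha_s=0.30$ these series are $0.70+0.45$ and $1.02+0.60$, and neither converges well. If the power of $\omega_0$ is eliminated in favour of $F$, the amplitude becomes proportional to $F^{4/3}I_\gamma/I_B^{2/3}$. For this combination
\be
\ln\frac{I_\gamma}{I_B^{2/3}}=0.6\,a+79\,a^2\simeq0.015+0.045 .
\ee
About 90\% of the $O(\alpha_s^2)$ term cancels, so the cancellation expected in ref.~\cite{KSW} persists at second order. The first-order remainder is accidentally small, however, and would underestimate the perturbative uncertainty. These numbers refer to the loop term at one choice of scale and do not include $C_\perp$ and $K$.

\vspace{1cm}

7. We have extended the perturbative term of the light-cone sum rule for weak annihilation from $O(\alpha_s)$ to $O(\alpha_s^2)$ at leading power in $1/m_b$. The result is given by eqs.~(\ref{SR}), (\ref{exp}) and (\ref{result})--(\ref{rho}). It applies equally to $B\to\gamma\ell\nu$ at large photon energy, and it allows these sum rules to be combined with the one for $f_B$ at the same order.

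A full prediction of the WA amplitude also requires the photon wave function and condensate terms and the $1/m_b$ corrections, which remain at the accuracy of refs.~\cite{WS,JPZ,BIK}. It still assumes quark-hadron duality and the factorization of the four-quark operator. We have not carried out that numerical analysis here.

\end{document}
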